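# All four high energy primaries from VBF Higgs production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what Higgs production in vector-boson fusion (VBF) can determine, on its own, in the Standard Model Effective Field Theory (SMEFT). The Higgs transverse momentum spectrum bounds a single combination of the four 'high energy primaries', and the latest fit combines five processes to remove the remaining flat directions. We prove that the fully differential VBF interference has no flat direction. This holds at any order of QCD in the structure function approximation and inside any single transverse momentum bin, with the normalisation, the parton distributions and the other dimension-6 couplings left free. Exactly three combinations grow quadratically with energy, and we obtain their statistical weights in closed form. We identify the fourth and bound its effect in terms of the jet rapidity separation. An analytic estimate indicates that the same events would improve the HL-LHC projection for VBF from 0.003 to about 0.0023.

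## 1 Introduction

New particles that are too heavy to be produced at the Large Hadron Collider (LHC) can still distort the tails of distributions, and the SMEFT describes these distortions systematically. In the Higgs and electroweak sector, the fastest growing interference effects come from only four dimension-6 (D6) operators. Their coefficients, the 'high energy primaries' of ref. [1], govern $pp\to VV,Vh$ at large invariant mass [1, 2].

Araz, Banerjee, Gupta and Spannowsky [3] used crossing symmetry to show that the same operators control VBF Higgs production at large $p_T^h$. From the $p_T^h$ spectrum they projected $|g^{h(VBF)}_{Zf}|<0.003$ on one linear combination, at 68% CL with 3 ab$^{-1}$. They argued that the contributing initial states cannot be separated at a hadron collider, and found that a flat direction survives the combination with $Zh$, $Wh$ and $WZ$ production. The recent fit of ref. [4] keeps this single VBF direction, adds $WW$ production, and relies on the five processes together to remove the flat directions.

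In this work we show that the restriction to one direction comes from the choice of observable. The differential VBF cross section determines all four primaries at the interference level. It even determines the five underlying contact couplings separately, so VBF alone can test the SMEFT relation between them. We then compute how well each direction is resolved. Finally, we show that the new information adds to that of refs. [3, 4] and is not limited by their bin-by-bin systematic uncertainty.

Several ingredients are known.

- The VBF form factors were given in ref. [5], which fitted the contact terms to the jet transverse momenta using their full quadratic dependence. NLO QCD corrections and further jet observables appear in refs. [6, 7], and dimension-8 effects in ref. [8].
- The structure function approach is due to ref. [9]. It has been carried to high orders [10], and anomalous $hVV$ vertices are known at NNLO [11].
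- Rapidity has been used to separate up from down quarks in $Zh$ production [12], and jet charge to separate $W$ from $Z$ fusion [13].
- We use the standard theory of optimal observables [14].

To our knowledge, the proof that no flat direction exists, the closed forms for the information, and the bound on the fourth direction are new. All calculations here are analytic, and we have performed no collider simulation.

## 2 VBF Higgs production at arbitrary transverse momentum in the D6 SMEFT

We follow the notation of ref. [3], with flavour universal couplings and $\alpha_{em}$, $m_Z$, $m_W$ as inputs. The contact vertices are

$$
\Delta{\cal L}_6\supset\sum_f g^h_{Zf}\frac hv Z_\mu\bar f\gamma^\mu f+g^h_{Wud}\frac hv\left(W^+_\mu\bar u_L\gamma^\mu d_L+h.c.\right),\tag{2.1}
$$

with $f=u_L,d_L,u_R,d_R$. In the Warsaw basis, with $\xi=v^2/\Lambda^2$,

$$
g^h_{Zu_L,Zd_L}=-\frac{g\,\xi}{c_{\theta_W}}\left(c^1_Q\mp c^{(3)}_Q\right),\qquad g^h_{Zq_R}=-\frac{g\,\xi}{c_{\theta_W}}c_{qR},\qquad g^h_{Wud}=\sqrt2\,g\,\xi\,c^{(3)}_Q .\tag{2.2}
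$$

Let the quark lines be $p_1\to p_3$ and $p_2\to p_4$, with currents $J_1$ and $J_2$. Define $q_1=p_1-p_3$, $q_2=p_2-p_4$, $Q_i^2=-q_i^2$ and $D_V(Q^2)=1/(Q^2+m_V^2)$. A contact vertex replaces one propagator by a constant, so the tree amplitude is [5]

$$
{\cal M}=\frac{2m_V^2}{v}\,g_fg_{f'}\,D_V(Q_1^2)D_V(Q_2^2)\,F_{ff'}\,J_1\!\cdot\!J_2+{\cal M}_\kappa ,\tag{2.3}
$$

$$
F_{ff'}=1+\delta_{ff'}-\frac{\beta_f}2(Q_1^2+m_V^2)-\frac{\beta_{f'}}2(Q_2^2+m_V^2),\qquad\beta_f=\frac{g^h_{Vf}}{g_f\,m_V^2}.\tag{2.4}
$$

Here $g_f$ is the Standard Model (SM) coupling of $f$ to $V$, and we write $\beta_W$ for the charged current. The constants $\delta_{ff'}$ contain all rescalings of SM vertices.

The term ${\cal M}_\kappa$ contains the field-strength couplings $\kappa_{WW},\kappa_{ZZ},\kappa_{Z\gamma},\kappa_{\gamma\gamma}$, each multiplying $(q_1\!\cdot\!q_2)(J_1\!\cdot\!J_2)-(q_2\!\cdot\!J_1)(q_1\!\cdot\!J_2)$. Dipoles and right-handed charged currents do not interfere with the SM for massless quarks. CP-odd vertices drop out because we sum over the sign of the azimuthal angle $\phi$ between the jets.

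For $q=u,d$ and $G_q=g_{q_L}^2+g_{q_R}^2$, we trade the four $Z$ contact couplings for

$$
\beta_q=\frac{g_{q_L}^2\beta_{q_L}+g_{q_R}^2\beta_{q_R}}{G_q},\qquad\tilde\beta_q=\frac{g_{q_L}^2\beta_{q_L}-g_{q_R}^2\beta_{q_R}}{G_q}.\tag{2.5}
$$

This map is invertible. With $s^2_{\theta_W}=0.23$, and in units of $\xi/m_Z^2$,

$$
\beta_W=2.60\,c^{(3)}_Q,\qquad\beta_u=2.41\,(c^{(3)}_Q-c^1_Q)+1.07\,c_{uR},\qquad\beta_d=2.29\,(c^{(3)}_Q+c^1_Q)-0.41\,c_{dR}.\tag{2.6}
$$

We include QCD in the structure function approximation [9, 10]. Quarks are massless, the two protons exchange no colour, and $s$-channel and crossed interference terms are dropped. We also drop diagrams in which the two currents on one side attach to different quark lines, which start at order $\alpha_s^2$. The momentum $q_i$ is then the total momentum lost by proton $i$, and $x_i$ is its Bjorken variable. We set $p_i=x_iP_i$ and $p_{3,4}=p_{1,2}-q_{1,2}$. These vectors are massless, and at leading order (LO) they are the quark momenta.

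The contact vertex couples to the same current as the SM vertex, so the same hadronic tensor serves for both. With $K_1=p_1+p_3$ and $K_2=p_2+p_4$, its decomposition into the three boson polarisations is

$$
W_f^{\mu\nu}\propto w_f^-J_-^\mu J_-^{*\nu}+w_f^+J_+^\mu J_+^{*\nu}+L_fK^\mu K^\nu,\qquad w_f^\pm,\,L_f\ge0 ,\tag{2.7}
$$

where $J_\pm$ are the tree currents of the two helicities. Define $T=w^-+w^+$, $A=w^--w^+$ and $\Sigma=T+L$, which are functions of $x$ and $Q^2$. QCD conserves parity, so $q_L$ and $q_R$ have the same $T_q$ and $L_q$, and opposite values $\pm A_q$. At LO, $T_q=q+\bar q$, $A_q=q-\bar q$ and $L_q=0$, summed over generations.

Now introduce $s_{ij}=2p_i\cdot p_j$, $s=s_{12}$ and

$$
\nu=q_1\!\cdot\!q_2=\tfrac12(m_h^2+Q_1^2+Q_2^2),\quad a=K_1\!\cdot\!q_2,\quad b=K_2\!\cdot\!q_1,\quad k=K_1\!\cdot\!K_2=2s-\nu-a-b .
$$

The six variables $\Phi=(x_1,x_2,Q_1^2,Q_2^2,a,b)$ are coordinates on phase space. Up to a positive factor common to all terms, and apart from the $\kappa$ contributions,

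$$
\frac{d\sigma}{d\Phi}\propto\sum_{V,f,f'}m_V^4\,g_f^2g_{f'}^2\,D_V^2(Q_1^2)D_V^2(Q_2^2)\,F_{ff'}^2\,H_{ff'},\tag{2.8}
$$

$$
\begin{aligned}
H_{ff'}={}&2T_1T_2(S_++S_-)+2A_1A_2(S_+-S_-)\\
&+T_1L_2\,(k^2-b^2-Q_1^2Q_2^2)+L_1T_2\,(k^2-a^2-Q_1^2Q_2^2)+L_1L_2\,k^2 .
\end{aligned}\tag{2.9}
$$

The subscripts 1 and 2 refer to $(f,x_1,Q_1^2)$ and $(f',x_2,Q_2^2)$, while $S_+=s\,s_{34}$ and $S_-=s_{14}s_{23}$. For $V=W$ the sum runs over the two charge assignments. Eq. (2.9) is derived in Appendix A. No high energy expansion has been made.

## 3 Differential analyses

Let $n(\Phi)$ be the expected SM density of events, including a known background, and let $\delta n$ be its change at linear order in the couplings. For large samples the full distribution gives $\chi^2=\int d\Phi\,\delta n^2/n$. A flat direction is a choice of couplings for which $\delta n$ vanishes.

### 3.1 Absence of flat directions

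We need one property of the proton. At some reference scale $\mu$, and in the range of $x$ used, the functions $\Sigma_u,\Sigma_d,A_u,A_d$ and the charged-current $\Sigma$'s are positive, and neither $\Sigma_u/\Sigma_d$ nor $A_u/A_d$ is constant on any interval. At LO these two ratios compare the up-type and down-type total densities and valence densities. Both are known from deep inelastic scattering to vary with $x$.

**Main result.** *Fix any order in $\alpha_s$ and any open region of $\Phi$ with non-zero acceptance. Vary the five contact couplings of eq. (2.1) together with any finite set of the following parameters:*

1. *the signal normalisation and the constants $\delta_{ff'}$;*
2. *the couplings $\kappa_{WW},\kappa_{ZZ},\kappa_{Z\gamma},\kappa_{\gamma\gamma}$;*
3. *terms in $F_{ff'}$ of total degree two or more in $Q_1^2+m_V^2$ and $Q_2^2+m_V^2$, with arbitrary flavour dependence;*
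4. *variations of $T,L,A$ that are arbitrary in $x$ and polynomial in $\ln Q^2$.*

*Then $\delta n$ vanishes on the region only if all five contact couplings vanish.*

The fourth class contains changes of the parton distributions and of the QCD coefficient functions. The third contains the shapes produced by squared contact terms. It also contains the dimension-8 operators that multiply $J_1\cdot J_2$ by powers of $Q_i^2$, such as the colour-singlet $\psi^4H^2$ operators of ref. [8]. Dimension-8 operators with other tensor structures are not covered.

The proof is in Appendix A. It identifies four features that the other parameters cannot imitate:

- The $\kappa$ couplings alone give terms cubic in $a$ and $b$.
- The contact couplings alone give a single propagator on one line together with a squared propagator on the other, and the mass in these propagators distinguishes $W$ from $Z$.
- The parity-even and parity-odd couplings multiply different polynomials in $a$ and $b$.
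- Up and down quarks differ in their dependence on $x$.

The result supplies an estimator for each coupling. Let $e_A$ be the derivative of $n$ with respect to the contact coupling $g_A$. Let $e_A^\perp$ be its component orthogonal to the derivatives with respect to all the other parameters listed above, in the scalar product $\int e\,e'/n$. The $e_A^\perp$ are linearly independent, so $I_{AB}=\int e_A^\perp e_B^\perp/n$ is positive definite. The optimal observables [14]

$$
\hat g_A=\sum_B(I^{-1})_{AB}\Big[\sum_{\rm events}\frac{e_B^\perp}{n}-\int d\Phi\,e_B^\perp\Big]\tag{3.1}
$$

then have mean $g_A$ at linear order, and covariance $I^{-1}$.

The region can lie inside a single $p_T^h$ bin. Every marginalised error therefore falls as the inverse square root of the luminosity, even if the signal normalisation of each bin is completely unknown.

### 3.2 The three directions that grow quadratically

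To see how strongly each direction is probed, we work at LO with contact terms only and no background. We take line 1 to be hard, $Q_1^2\gg m_V^2,Q_2^2$. As shown in Appendix B, the soft line then factorises, with the normalised distribution

$$
p_V(Q_2^2)=\frac{m_V^2}{(Q_2^2+m_V^2)^2}.
$$

Let $f_W$ and $f_Z=1-f_W$ be the fractions of $W$ and $Z$ fusion at a given hard configuration. Let $\rho(x_1)=G_u\Sigma_u/(G_u\Sigma_u+G_d\Sigma_d)$ be the up-quark share of the latter. Define

$$
\beta_Z=\rho\,\beta_u+(1-\rho)\,\beta_d,\qquad\bar\beta=f_W\beta_W+f_Z\beta_Z,\qquad p=f_Wp_W+f_Zp_Z .
$$

The event density is proportional to $p$, and its change is proportional to

$$
-Q_1^2\,(f_W\beta_Wp_W+f_Z\beta_Zp_Z)=-Q_1^2\left[\bar\beta\,p+f_Wf_Z(\beta_Z-\beta_W)(p_Z-p_W)\right].
$$

The two terms on the right are orthogonal, because $p_Z-p_W$ integrates to zero. For a bin with $N$ events we obtain

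$$
\frac{\chi^2}{N}=\langle Q_1^2\bar\beta\rangle^2+{\rm Var}(Q_1^2\bar\beta)+\left\langle Q_1^4f_W^2f_Z^2\,{\cal D}\,(\beta_Z-\beta_W)^2\right\rangle ,\tag{3.2}
$$

where averages are taken over the SM events and ${\cal D}=\int dQ_2^2\,(p_Z-p_W)^2/p$. With $r=m_Z^2/m_W^2$, Appendix B gives

$$
\frac{2}{1+r}\,\frac{(r-1)^2}{3r}\le{\cal D}\le\frac{(r-1)^2}{3r},\qquad\text{so that}\qquad0.018<{\cal D}<0.022 ,\tag{3.3}
$$

whatever the parton distributions.

The $p_T^h$ spectrum uses only the first term of eq. (3.2). The other two terms form a positive definite quadratic form in $(\beta_W,\beta_u,\beta_d)$. Indeed, the last term vanishes only if $\beta_Z(x_1)=\beta_W$ for all $x_1$, which forces $\beta_u=\beta_d=\beta_W$. The second term is then $\beta_W^2{\rm Var}(Q_1^2)$, and $Q_1^2$ is not fixed by $p_T^h$. Since $\tilde\beta_u$ and $\tilde\beta_d$ are absent from eq. (3.2), exactly three combinations are measurable at leading power.

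As a check, inserting the average values $f_Z=0.3$ and $\rho=0.54$ into eq. (2.6) gives

$$
\bar\beta\propto c^{(3)}_Q-0.029\,c^1_Q+0.069\,c_{uR}-0.023\,c_{dR}.\tag{3.4}
$$

These two parameters reproduce the three coefficients $(-0.03,\,0.07,\,-0.02)$ obtained by simulation [3, 4]. Table 1 summarises the weights.

| Combination | Resolved by | Relative weight in $\sqrt{\chi^2}$ |
|---|---|---|
| $\langle\bar\beta\rangle$ | rate and spread of $Q_1^2$ | $1$ |
| $\langle\beta_Z\rangle-\beta_W$ | spectrum of $Q_2^2$ | $f_Wf_Z\sqrt{\cal D}\simeq0.03$ |
| $\beta_u-\beta_d$ | dependence on $x_1$ | $\simeq f_Z\sqrt{{\rm Var}\,\rho}$ |
| chiral direction, eq. (3.5) | dependence on $\phi$ | zero at leading power |

*Table 1: The four directions. The weights follow from eq. (3.2) when $f_Z$ is constant and $\rho$ is uncorrelated with $Q_1^2$.*

### 3.3 The chiral direction

Solving $\beta_W=\beta_u=\beta_d=0$ with eqs. (2.2) and (2.5) gives the fourth direction,

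$$
(c^1_Q,\,c^{(3)}_Q,\,c_{uR},\,c_{dR})\propto\Big(1,\;0,\;\frac{3}{4s^2_{\theta_W}}-1,\;\frac{3}{2s^2_{\theta_W}}-1\Big)\simeq(1,\,0,\,2.26,\,5.52).\tag{3.5}
$$

It does not depend on the parton distributions or on the collider energy. We now bound its effect at any $p_T^h$ and to all orders in $\alpha_s$.

Write $T^Z=\sum_qG_qT_q$ and $A^Z=\sum_q(g_{q_L}^2-g_{q_R}^2)A_q$. Along eq. (3.5), the only change on line $i$ is

$$
\delta A^Z_i=-(Q_i^2+m_Z^2)\sum_qG_q\tilde\beta_qA_q .
$$

Eq. (2.7) gives $|A_q|\le T_q$. Hence $|A^Z|\le T^Z$ and $|\delta A_i^Z|\le\tilde\beta\,(Q_i^2+m_Z^2)\,T_i^Z$, where $\tilde\beta=\max_q|\tilde\beta_q|$. The last three terms of eq. (2.9) are non-negative, so the coupling-weighted sum of the $H_{ff'}$ for SM $Z$ fusion is at least $4T_1^ZT_2^Z\min(S_+,S_-)$. Finally, Appendix B shows that

$$
S_+/S_-=1-2\omega\cos\phi+\omega^2,\qquad\omega=e^{-(y_3-y_4)} ,\tag{3.6}
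$$

which lies between $(1-\omega)^2$ and $(1-\omega)^{-2}$ for $\omega<1$. Writing $X_Z=Q_1^2+Q_2^2+2m_Z^2$, and $n_Z$ for the SM $Z$ fusion density, we conclude that

$$
|\delta n|\le\tilde\beta X_Z\,n_Z\,\frac{|S_+-S_-|}{2\min(S_+,S_-)}\le\tilde\beta X_Z\,n_Z\,\frac12\left[\frac1{(1-\omega)^2}-1\right].\tag{3.7}
$$

For comparison, four equal $Z$ couplings $\beta_f=\tilde\beta$ give $|\delta n|=\tilde\beta X_Zn_Z$. For $y_3-y_4>2.5$, the last factor in eq. (3.7) is below $0.094$. The statistical error on the chiral direction is thus at least ten times larger than on this benchmark, for any background and any classifier built from $\Phi$. By Sec. 3.1, it is nevertheless finite.

### 3.4 A ratio that needs no normalisation

There is also a simple observable for the leading direction. Let $\lambda=y_3-y_h$, and let $Y$ be the rapidity of the system formed by jet 3 and the Higgs boson. Consider reversing $\lambda$ while keeping $Y$, $p_4$ and all transverse momenta fixed.

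The transverse mass of the system is even in $\lambda$, so this operation preserves $x_1$, $x_2$ and $Q_2^2$. Since $Y-y_h$ depends only on $\lambda$ and the transverse momenta, it also preserves the measure $dy_3\,dy_h=dY\,d\lambda$. At LO and fixed factorisation scale, the ratio of rates at the two points in each partonic channel is therefore exactly a ratio of squared matrix elements.

At large $p_T^h$ we have $Q_1^2=(p_T^h)^2(1+e^{-\lambda})$ and $S_\pm\propto e^{\lambda/2}$. All channels then have the same SM ratio, and the signal satisfies

$$
\frac{n(-\lambda)}{n(\lambda)}=e^{-3\lambda}\left[1-2\bar\beta\,(p_T^h)^2\sinh\lambda\right].\tag{3.8}
$$

The parton distributions cancel in the SM term, as does any efficiency that depends only on transverse momenta. The Higgs–jet rapidity separation was studied as a probe of the $hVV$ vertex in ref. [15]. Eq. (3.8) uses its sign, so the common requirement that the Higgs boson lie between the jets must be dropped.

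## 4 Sensitivity to the EFT couplings

In ref. [3], the expected count $N_i$ in each $p_T^h$ bin has an independent uncertainty $\Delta_{sys}=10\%$. Within this error model, the likelihood of a bin factorises into a Poisson term for the count and a term for the normalised distribution of its events. The second factor does not depend on the normalisation. Therefore

$$
\chi^2=\sum_i\frac{\delta N_i^2}{N_i+\Delta_{sys}^2N_i^2}+\sum_iN_i\,{\rm Var}_i\!\left(\frac{\delta n}{n}\right).\tag{4.1}
$$

The first sum is the $\chi^2$ of ref. [3], and it saturates at high luminosity. The second grows linearly with luminosity. By Sec. 3.1, it is positive definite unless the background itself equals a combination of the SM signal and a contact response. This cannot happen if the background has a component that does not peak at the Higgs mass and that mass is among the observables.

The published projections tell us how much statistical power the sample has. The first sum implies a squared error $\sigma^2({\cal L})$ at luminosity ${\cal L}$. The product ${\cal L}\sigma^2$ has the form $[\sum_i(u_i+v_i{\cal L})^{-1}]^{-1}$ with $u_i,v_i>0$, and is therefore concave in ${\cal L}$. Its value at ${\cal L}=0$, which fixes the purely statistical error, lies below the linear extrapolation from any two points. Taking the values $\sigma=0.005$ at 0.3 ab$^{-1}$ and $\sigma=0.003$ at 3 ab$^{-1}$ as quoted in ref. [3], we find

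$$
\sigma_{stat}^2(3\ {\rm ab}^{-1})\le1.8\times10^{-6}.\tag{4.2}
$$

The size of the second sum can only be estimated without a simulation. We do so under four assumptions:

1. the eikonal limit, in which the dijet mass is large compared with all transverse scales;
2. $m_Z\simeq m_W$ and a common $\beta$, which by eq. (2.6) is a good approximation for the dominant coefficient $c^{(3)}_Q$;
3. a signal purity that depends only on $p_T^h$;
4. no resolution effects or further systematic uncertainty within a bin.

The relative change of the signal is then $-\beta X$, with $X=Q_1^2+Q_2^2+2m_W^2$. At fixed $\tau=(p_T^h)^2/m_W^2$, Appendix C gives

$$
R\equiv\frac{{\rm Var}\,X}{\langle X\rangle^2}=\frac{(\tau+2)\,{\cal J}_1-2}{\tau\,(1+{\cal J}_1)},\qquad{\cal J}_1=\frac{4}{\sqrt{\tau(\tau+4)}}\,{\rm artanh}\sqrt{\frac{\tau}{\tau+4}} .\tag{4.3}
$$

The values at $p_T^h=0,\,200,\,300$ and $400$ GeV are $R=1/3,\,0.24,\,0.19$ and $0.15$. In each bin, the second term of eq. (4.1) is at least the smallest $R$ times $\delta N_i^2/N_i$. Ref. [3] uses $p_T^h<400$ GeV, so we take $R=0.15$ throughout. Then $\sigma^{-2}\ge(0.003)^{-2}+R/\sigma_{stat}^2$, which gives the estimate

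$$
|g^{h(VBF)}_{Zf}|\lesssim0.0023\tag{4.4}
$$

at 68% CL with 3 ab$^{-1}$. This would raise the scale quoted in ref. [3] from 3.9 TeV to about 4.5 TeV. Eq. (4.4) inherits the one-digit precision of its inputs and is not a detector-level projection.

**Combination with diboson channels:** The $Wh$ and $WZ$ tails depend only on $c^{(3)}_Q$. In $Zh$ production summed over the $Z$ decay angles, left- and right-handed quarks have the same distributions, so the interference depends only on $\beta_u$ and $\beta_d$. The flat direction left open in ref. [3] is therefore eq. (3.5), up to the small term bounded in eq. (3.7).

The directions tabulated in ref. [4] confirm this. Evaluated on eq. (3.5), their $Zh$, VBF and $WW$ combinations give $-0.06$, $0.02$ and $0.50$. The first two are of the order of the rounding in the table, so it is $WW$ production that closes this direction in their fit.

The same table shows a second weakness. The ratios of the $c_{dR}$ and $c_{uR}$ coefficients in these three processes are $-0.35$, $-0.29$ and $-0.28$. All five tabulated combinations are thus nearly blind to $c_{dR}\simeq3.2\,c_{uR}$. Along this direction $\beta_u-\beta_d\simeq2.4\,\xi c_{uR}/m_Z^2$, so it enters eq. (3.2) at leading power. More generally, eq. (4.1) adds a positive definite matrix to the information in the combined fit. At the interference level, every marginalised error of that fit therefore strictly decreases, using the same VBF events.

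**Comparison with LEP bounds:** Ref. [3] finds that $g^{h(VBF)}_{Zf}$ contains the term $-1.08\,\delta g_1^Z$. In the absence of cancellations, eq. (4.4) corresponds to $|\delta g_1^Z|\lesssim0.002$, compared with the LEP interval $[-0.03,\,0.013]$ quoted there. For the other three directions, the small weights in Table 1 give no reason to expect an improvement over LEP from VBF alone at the HL-LHC.

## 5 Conclusions

VBF Higgs production determines all four high energy primaries, where previous analyses extracted one combination. In the structure function approximation, no change of normalisation, parton distributions, QCD corrections or other D6 couplings in the VBF amplitude can imitate them. Three combinations grow quadratically with energy, with the weights given in eq. (3.2). The fourth is the chiral direction of eq. (3.5), which is measurable but suppressed as in eq. (3.7).

The numerical gain we can establish is more modest than the structural one. Eq. (4.4) is an estimate, and it remains weaker than the $Wh$ and $WZ$ projections for $c^{(3)}_Q$ alone. We also expect quadratic terms to matter for the three new directions at HL-LHC statistics. A detector-level study of eqs. (3.1) and (3.8), including electroweak corrections, is needed to turn these results into projections.

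## A Proof of the main result

**The contraction.** For one quark line, the symmetric part of $J^\mu J^{*\nu}$ is $K^\mu K^\nu-Q^2g_\perp^{\mu\nu}$, where $g_\perp^{\mu\nu}=g^{\mu\nu}+q^\mu q^\nu/Q^2$. The antisymmetric part is $\pm i\epsilon^{\mu\nu\rho\sigma}K_\rho q_\sigma$. Using $K_i^2=Q_i^2$ and $K_i\cdot q_i=0$,

$$
|J_1\!\cdot\!K_2|^2=k^2-b^2-Q_1^2Q_2^2,\qquad|K_1\!\cdot\!J_2|^2=k^2-a^2-Q_1^2Q_2^2 .
$$

Also $|J_1\cdot J_2|^2=4S_+$ for equal helicities and $4S_-$ for opposite helicities. Contracting two copies of eq. (2.7) gives eq. (2.9).

From $s_{34}=s-a-b$, $s_{14}=s-\nu-a$ and $s_{23}=s-\nu-b$, we find

$$
2(S_++S_-)=k^2-a^2-b^2+\nu^2,\qquad S_+-S_-=\nu k-ab .
$$

Therefore

$$
H_{ff'}=\Sigma_1\Sigma_2\,k^2+2A_1A_2\,(\nu k-ab)+(\text{a combination of }a^2,\ b^2,\ 1).\tag{A.1}
$$

At fixed $x_i$ and $Q_i^2$, the five polynomials in eq. (A.1) are linearly independent. To see this, suppose that $\gamma_1k^2+\gamma_2(\nu k-ab)$ is a combination of $a^2$, $b^2$ and 1. The coefficient of $ab$ gives $\gamma_2=2\gamma_1$. The coefficient of $a$ then gives $-2\gamma_1(2s-\nu)-\gamma_2\nu=-4s\gamma_1=0$, so $\gamma_1=\gamma_2=0$.

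Now suppose that $\delta n=0$ on an open region. We restrict to a box inside it and divide out the acceptance and the common positive factor.

**Step 1: removing the logarithms.** At fixed order in $\alpha_s$, the structure functions are polynomials in $\ln(Q^2/\mu^2)$. At fixed $x_1,x_2$, the quantity $\delta n$ is thus a polynomial in $a$, $b$ and the two logarithms, with coefficients rational in $Q_1^2$ and $Q_2^2$. Powers of a logarithm are linearly independent over the rational functions, so the part without logarithms vanishes separately. We may therefore evaluate all structure functions, and their variations, at $Q^2=\mu^2$.

**Step 2: the $\kappa$ couplings.** By eq. (A.1), all terms other than the $\kappa$ terms have degree at most two in $(a,b)$. In the interference of ${\cal M}_\kappa$ with the SM, a term containing at most two of the vectors $K_i$ also has degree at most two. Terms with a single antisymmetric tensor are imaginary and drop out.

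The only remaining term comes from the $K^\mu K^\nu$ parts of both hadronic tensors. It is $\Sigma_1\Sigma_2\,k(\nu k-ab)$, whose cubic part is $\Sigma_1\Sigma_2\,ab(a+b)$. Write $u\otimes u'$ for $u(x_1,Q_1^2)\,u'(x_2,Q_2^2)$, and absorb non-zero constants into the $\kappa$'s. The vanishing of the cubic part then reads

$$
\begin{aligned}
0={}&\kappa_{WW}\,\Omega_W\,D_W^2\otimes D_W^2+\kappa_{ZZ}\,(\Sigma^ZD_Z^2)\otimes(\Sigma^ZD_Z^2)\\
&+\kappa_{Z\gamma}\left[(\Sigma^{\gamma Z}D_\gamma D_Z)\otimes(\Sigma^ZD_Z^2)+(1\leftrightarrow2)\right]+\kappa_{\gamma\gamma}\,(\Sigma^{\gamma Z}D_\gamma D_Z)\otimes(\Sigma^{\gamma Z}D_\gamma D_Z).
\end{aligned}\tag{A.2}
$$

Here

$$
\Omega_W=\Sigma_{W^+}\otimes\Sigma_{W^-}+\Sigma_{W^-}\otimes\Sigma_{W^+},\qquad\Sigma^Z=\sum_qG_q\Sigma_q,\qquad\Sigma^{\gamma Z}=\sum_qe_q(g_{q_L}+g_{q_R})\Sigma_q ,
$$

where $e_q$ is the quark charge. All three are positive, since $e_q(T_3^q-2e_qs^2_{\theta_W})>0$ for both flavours. The functions $D_W^2$, $D_Z^2$ and $D_\gamma D_Z$ have different poles and are linearly independent, and so are their products on the two lines. All four $\kappa$'s therefore vanish.

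**Step 3: isolating the contact terms.** What remains is a combination of the five polynomials in eq. (A.1). The coefficients of $k^2$ and of $\nu k-ab$ must vanish separately. We expand each in partial fractions in $Q_1^2$ and $Q_2^2$, and select the term $D_V\otimes D_V^2$.

Parameters of classes 1 and 4 multiply $D_V^2\otimes D_V^2$. Those of class 3 multiply $D_V^{2-j}\otimes D_V^{2-l}$ with $j+l\ge2$. Neither contributes to the selected term, so only the contact couplings of line 1 survive:

$$
\beta_W\,\Omega_W(x_1,x_2)=0,\qquad\Sigma^Z(x_2)\sum_qG_q\beta_q\Sigma_q(x_1)=0,\qquad A^Z(x_2)\sum_qG_q\tilde\beta_qA_q(x_1)=0 .\tag{A.3}
$$

**Step 4: separating the flavours.** The first equation gives $\beta_W=0$. We have $\Sigma^Z>0$, and $A^Z>0$ because $g_{q_L}^2>g_{q_R}^2$. The ratios $\Sigma_u/\Sigma_d$ and $A_u/A_d$ are not constant in $x_1$, so the other two equations give $\beta_u=\beta_d=0$ and $\tilde\beta_u=\tilde\beta_d=0$. By eq. (2.5), all five contact couplings vanish. $\square$

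## B Kinematics and the high energy limit

Take $p_1$ along the positive beam axis, and let $p^\pm=E\pm p_z$. Then

$$
s=p_1^+p_2^-,\qquad s_{14}=p_1^+p_{T4}e^{-y_4},\qquad s_{23}=p_2^-p_{T3}e^{y_3},\qquad s_{34}=2p_{T3}p_{T4}\left[\cosh(y_3-y_4)-\cos\phi\right].
$$

Eq. (3.6) follows. Similarly, $Q_1^2=p_1^+p_{T3}e^{-y_3}$ and $Q_2^2=p_2^-p_{T4}e^{y_4}$, so that $\omega^2=Q_1^2Q_2^2/S_-$.

Define $z_1,z_2$ by $s_{23}=s(1-z_1)$ and $s_{14}=s(1-z_2)$. Then $p_{T3}^2=(1-z_1)Q_1^2$, and the three-body phase space is proportional to

$$
dQ_1^2\,dQ_2^2\,dz_1\,dz_2\,d\phi\;\delta\!\left(sz_1z_2-Q_1^2-Q_2^2+Q_1^2Q_2^2/s-2p_{T3}p_{T4}\cos\phi-m_h^2\right).
$$

The limit used in Sec. 3.2 is $s,Q_1^2\to\infty$ at fixed $x_i$, $z_i$ and $Q_2^2$. In this limit the constraint becomes $Q_1^2=sz_1z_2$, $\omega\to0$, $S_\pm\to s^2(1-z_1)(1-z_2)$ and $D_V(Q_1^2)\to1/Q_1^2$. The only remaining dependence on $Q_2^2$ is $D_V^2(Q_2^2)\propto p_V$. The $A_1A_2$ term disappears, and the relative change of the rate tends to $-\beta Q_1^2$.

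For eq. (3.3), measure $Q_2^2$ in units of $m_W^2$. Then

$$
\int\frac{(p_Z-p_W)^2}{p_W}=r^2\int_0^\infty\frac{(t+1)^2}{(t+r)^4}\,dt-1=\frac{(r-1)^2}{3r},
$$

and the integral with $p_Z$ in the denominator has the same value. The upper bound follows because $1/p$ is convex in $f_Z$.

For the lower bound, note that $1/r\le p_Z/p_W\le r$. Hence $p\le\frac12(1+r)\,p_W$ if $f_Z\le\frac12$, and $p\le\frac12(1+r)\,p_Z$ otherwise. With a cut $Q_2^2>Q_0^2$, the same formulas hold with $r=(m_Z^2+Q_0^2)/(m_W^2+Q_0^2)$.

## C The information within a bin

In the eikonal limit $z_i\to0$, the $Q_i^2$ equal the squared jet transverse momenta. In units of $m_W$, let $U_1=\mathbf p^2+1$ and $U_2=(\mathbf p+\mathbf p_T^h)^2+1$, where $\mathbf p$ is the transverse momentum of one jet. At fixed $\mathbf p_T^h$, the SM distribution is $d^2\mathbf p/(U_1^2U_2^2)$, and $X=U_1+U_2$.

Define

$$
{\cal I}_{jl}=\frac1\pi\int\frac{d^2\mathbf p}{U_1^jU_2^l},\qquad{\cal J}_j=\int_0^1\frac{dy}{[1+\tau y(1-y)]^j}.
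$$

Feynman parameters give

$$
{\cal I}_{02}=1,\qquad{\cal I}_{11}={\cal J}_1,\qquad{\cal I}_{12}=\frac{{\cal J}_2}{2},\qquad{\cal I}_{22}=\frac{2({\cal J}_2-{\cal J}_3)}{\tau}.
$$

Integrating the derivative of $(2y-1)[1+\tau y(1-y)]^{-j}$ gives the recursion

$$
j(\tau+4)\,{\cal J}_{j+1}=2+(4j-2)\,{\cal J}_j .
$$

Since $\langle X\rangle=2{\cal I}_{12}/{\cal I}_{22}$ and $\langle X^2\rangle=2({\cal I}_{02}+{\cal I}_{11})/{\cal I}_{22}$, we obtain

$$
1+R=\frac{4(1+{\cal J}_1)({\cal J}_2-{\cal J}_3)}{\tau\,{\cal J}_2^2}=\frac{2(\tau+1)}{\tau}-\frac{\tau+4}{\tau\,(1+{\cal J}_1)},
$$

which is eq. (4.3).
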